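\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\quot}{/\!\!/}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
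\DeclareMathOperator{\SO}{SO}

\title{Dense orbits for symmetric pairs in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\theta$ be an involution of a reductive group $G$, let $\g=\kk\oplus\pp$ be the corresponding grading, let $K=(G^\theta)^\circ$, and let $K^*$ be the group of elements fixed by $\theta$ modulo the centre.
Every fibre of $\pp\to\pp\quot K$ has a dense $K^*$-orbit, by Kostant and Rallis over $\CC$ and by Levy in good odd characteristic under the standard hypotheses.
We prove this for all reductive groups in all odd characteristics, and give a uniform formula for the number of components of the nilpotent cone.
In characteristic two, where $\theta$ is replaced by an action of $\mu_2$, we show that the theorem holds if and only if no two adjacent simple restricted roots both have multiplicity one.

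We also count the open $K^*$-orbits in every fibre for the symmetric variety itself, in any characteristic other than two.
It follows that Richardson's conjecture holds for an almost simple group if and only if the restricted root system is of type $A$ or its highest root has multiplicity greater than one.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq 0$.
Suppose for the moment that $p\neq 2$, and let $\theta$ be an involution of $G$.
Write $\kk$ and $\pp$ for the $(+1)$ and $(-1)$ eigenspaces of $\theta$ on $\g=\Lie(G)$, and put
$$K=(G^\theta)^\circ,\qquad K^*=\{g\in G\mid g^{-1}\theta(g)\in Z(G)\},\qquad P=\{g^{-1}\theta(g)\mid g\in G\}.$$
The group $K^*$ acts on $\pp$ and on $P$ by conjugation, and preserves the fibres of the quotient morphisms $\pi_\pp:\pp\to\pp\quot K$ and $\pi_P:P\to P\quot K$.

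For $k=\CC$, Kostant and Rallis \cite{KR} proved that every fibre of $\pi_\pp$ has a dense $K^*$-orbit, and Sekiguchi \cite{Sek1} counted the irreducible components of the cone $\cN$ of nilpotent elements of $\pp$.
Richardson \cite[10.4]{R1} conjectured that every fibre of $\pi_P$ also has a dense $K^*$-orbit.
Levy \cite{Levy} extended the theorem of Kostant and Rallis to odd characteristic under the standard hypotheses: $p$ is good, the derived subgroup is simply connected, and $\g$ has a non-degenerate invariant symmetric form.
(For $\cN$ alone, and for the count of its components, he needs only that $p$ is good.)
He also showed that Richardson's conjecture fails for the split involutions in types $G_2$, $F_4$ and $E_8$.
Under similar hypotheses, Hameister and Morrissey \cite{HM} have since described the space of all regular orbits in $\pp$.
In bad characteristic, Clarke and Premet \cite{CP} showed that the Hesselink strata of a null cone are indexed as in characteristic zero.
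Premet and Thomas \cite{PT} recently proved the same for the closure order, and found a grading of $E_8$ in characteristic two whose null cone has infinitely many orbits.

In this paper we determine exactly when the dense orbit theorem holds, both for $\pi_\pp$ and for $\pi_P$.
Let $A$ be a maximal $\theta$-split torus and let $\Phi_A$ be the restricted root system, which need not be reduced.
The multiplicity of $\alpha\in\Phi_A$ is $m_\alpha=\dim\g_\alpha$.
Let $\Pi$ be a basis of $\Phi_A$, let $\Pi^1=\{\alpha\in\Pi\mid m_\alpha=1\}$, and let $\cU$ be the variety of unipotent elements of $P$.
In Sect.~\ref{s:cone} we prove an equivariant form of the following statement.

\begin{theorem}\label{t:count}
Suppose $p\neq2$.
Then $\cN$ and $\cU$ each have $2^c$ irreducible components, where $c$ is the corank over $\mathbb F_2$ of the Cartan matrix of $\Pi^1$.
Every component contains a dense $K$-orbit.
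\end{theorem}

Associated cocharacters and Springer isomorphisms, which are used in \cite{Levy}, are not available in general in bad characteristic.
We use Hesselink strata instead, to transport a computation with real nilpotent orbits to both $\cN$ and $\cU$.
In Sect.~\ref{s:fibres} this gives a parametrisation of the components of every fibre, from which we deduce the next two theorems.

\begin{theorem}\label{t:lie}
Suppose $p\neq2$.
For every connected reductive group $G$ and every involution $\theta$, each fibre of $\pi_\pp$ contains a dense open $K^*$-orbit.
\end{theorem}

Call an irreducible component $\Psi$ of $\Phi_A$ {\it obstructed} if it is not of type $A_l$ and its highest root has multiplicity one.
For $a\in A$, let $\Psi_a=\{\alpha\in\Psi\mid\alpha(a)=1\}$.

\begin{theorem}\label{t:group}
Suppose $p\neq2$, and let $a\in A$.
Let $d(a)$ be the number of obstructed components $\Psi$ such that $\ZZ\Psi/\ZZ\Psi_a$ has an element of order two.
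Then the fibre of $\pi_P$ through $a$ contains exactly $2^{d(a)}$ open $K^*$-orbits, and their union is dense.
\end{theorem}

\begin{corollary}\label{c:rich}
Suppose $p\neq2$.
Richardson's conjecture holds for $(G,\theta)$ if and only if $\Phi_A$ has no obstructed component.
If $G$ is almost simple and $\theta\neq1$, it holds precisely for the involutions of types
$$(\mathfrak{sl}_n,\mathfrak{so}_n),\quad(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n}),\quad(\mathfrak{so}_{n+1},\mathfrak{so}_n),$$
$$(\mathfrak{sp}_{2m+2n},\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n}),\quad(\mathfrak e_6,\mathfrak f_4),\quad(\mathfrak f_4,\mathfrak{so}_9).$$
For every other type, the largest number of open $K^*$-orbits in a fibre is two.
\end{corollary}

For $p\neq2$, an involution is the same thing as an action of the group scheme $\mu_2$ on $G$.
In this form the definitions of $\pp$, $K$ and $K^*$ make sense for $p=2$.
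The action is then inner, and we attach to it the restricted roots of the complex involution which has the same odd roots.
The definition of $P$ has no such extension, and for $p=2$ we consider only $\pi_\pp$.
In Sect.~\ref{s:two} we prove:

\begin{theorem}\label{t:two}
Suppose $p=2$, and let $\mu_2$ act on $G$ by automorphisms.
The following are equivalent:

(i) every fibre of $\pi_\pp$ contains a dense $K^*$-orbit,

(ii) the null cone $\pi_\pp^{-1}(\pi_\pp(0))$ contains a dense $K^*$-orbit,

(iii) no two elements of $\Pi^1$ are adjacent in the Dynkin diagram of $\Phi_A$.

\noindent If (iii) fails, then some component of the null cone contains no dense $K$-orbit.
\end{theorem}

{\it Notation.}
We write $\theta$ also for the differential of $\theta$, and $g\cdot x$ for the adjoint action or for conjugation.
The parts of the Jordan decomposition are $x_s,x_n$ in $\g$ and $x_s,x_u$ in $G$.
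The cocharacter lattice of a torus $T$ is $Y(T)$.
We put $\fa=\Lie(A)$ and $r=\dim A$.
Centralizers carry their reduced structure.
Simple roots are numbered as in \cite{Bou}.
Cartan's labels for involutions, their Satake diagrams and their multiplicities are taken from \cite[Ch.~X, Table VI]{Hel}.

\section{Preliminaries}

We assume that $p\neq2$ until Sect.~\ref{s:two}, except in Sect.~\ref{s:strata}, where $p$ is arbitrary.

\subsection{Split tori}\label{s:tori}

The following results of Vust \cite[\S1]{Vust} and Richardson \cite{R1} require no further assumption on $p$.

{\it - The maximal $\theta$-split tori are $K$-conjugate, and $Z_G(A)=M\cdot A$ with $M=Z_K(A)^\circ$.
The set $\Phi_A$ is a root system, whose Weyl group $W_A=N_G(A)/Z_G(A)$ is represented in $K$.

- The group $K$ is normal in $K^*$, and $K^*=F^*K$ with $F^*=\{a\in A\mid a^2\in Z(G)\}$.

- The variety $P$ is smooth, closed and $K^*$-stable, with tangent space $\pp$ at $1$.
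An element $x\in G$ belongs to $P$ if and only if $x_s$ lies in a $\theta$-split torus and $\theta(x_u)=x_u^{-1}$.}

Evaluation at the elements of $F^*$ gives precisely the homomorphisms $\ZZ\Phi_A\to\{\pm1\}$.
Since $\theta$ exchanges $\g_\alpha$ and $\g_{-\alpha}$, we have
\begin{equation}\label{e:nu}
\nu:=\tfrac12\sum_{\alpha\in\Phi_A}m_\alpha=\dim\pp-r=\dim K-\dim M.
\end{equation}
An orbit of $K$ or $K^*$ in $\pp$ or $P$ is {\it regular} if it has dimension $\nu$.

Suppose $m_\alpha=1$.
Relative to a maximal torus containing $A$, there is just one root $\beta$ which restricts to $\alpha$.
Hence $\theta(\beta)=-\beta$, and $\alpha^\vee=\beta^\vee$ lies in $Y(A)$.
Put $h_\alpha=d\alpha^\vee(1)$, which is non-zero as $p\neq2$.
The set
$$\cE_\alpha=\{e\in\g_\alpha\mid [e,\theta(e)]=-h_\alpha\}$$
consists of two opposite vectors.
Either of them determines a homomorphism $\SL_2\to G$ which maps $\SO_2$ into $K$.
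In particular $\alpha^\vee(-1)\in K$.

\subsection{Optimal cocharacters and strata}\label{s:strata}

Let $H$ be a connected reductive group with maximal torus $T$, and let $V$ be an $H$-module.
Fix a rational inner product on $Y(T)\otimes\QQ$, invariant under the Weyl group.
A rational cocharacter $\lambda$ of $H$ determines weight spaces $V(i;\lambda)$, their sums $V_{\geq1}(\lambda)$ and $V_{>0}(\lambda)$, and a parabolic subgroup $Q(\lambda)$ of $H$.
For $0\neq\lambda\in Y(T)\otimes\QQ$, let $Z^\perp(\lambda)$ be the group generated by the derived subgroup of $Z_H(\lambda)$ and the cocharacters of $T$ orthogonal to $\lambda$.

We call $\lambda$ {\it optimal} for an unstable vector $v\neq0$ if it has minimal length subject to $v\in V_{\geq1}(\lambda)$.
Let $B_\lambda(V)$ be the set of vectors for which $\lambda$ is optimal, and let $\Sigma_\lambda(V)=H\cdot B_\lambda(V)$.
Let $\Lambda(V)$ be the set of $\lambda\in Y(T)\otimes\QQ$ with $B_\lambda(V)\neq\emptyset$, modulo the Weyl group.
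The following facts are due to Kempf, Rousseau, Hesselink, Kirwan and Ness; see \cite{Kempf,Hes,CP}.

{\it - The optimal cocharacters for $v$ all define the same parabolic subgroup, and each maximal torus of this subgroup contains exactly one of them.

- The set $B_\lambda(V)$ consists of those $v\in V_{\geq1}(\lambda)$ whose component in $V(1;\lambda)$ is $Z^\perp(\lambda)$-semistable.

- The set $\Lambda(V)$ is finite.
The strata $\Sigma_\lambda(V)$, $\lambda\in\Lambda(V)$, are irreducible and locally closed, and they partition the set of non-zero unstable vectors.
The morphism $H\times^{Q(\lambda)}B_\lambda(V)\to\Sigma_\lambda(V)$ is bijective.}

If $H$ acts on an affine variety with a fixed point $o$, we call $x$ unstable if $o\in\overline{H\cdot x}$.
Part (a) of the next lemma is known \cite{CP}, and the recursion in its proof is that of Popov \cite{Pop}.
For (b), compare \cite{Hes}, and \cite{CP} in the case $X=H$.

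\begin{lemma}\label{l:strata}
(a) The set $\Lambda(V)$ and the dimensions of the strata depend only on the root datum of $H$, the inner product, and the weights of $V$ with their multiplicities.

(b) Let $X$ be a smooth affine $H$-variety with a fixed point $o$, and let $V=T_oX$.
The unstable points of $X\setminus\{o\}$ are partitioned into irreducible locally closed sets $\Sigma_\lambda(X)$, $\lambda\in\Lambda(V)$, with $\dim\Sigma_\lambda(X)=\dim\Sigma_\lambda(V)$.
This labelling is equivariant for automorphisms of $(H,X,o)$ which preserve the lengths of cocharacters.
\end{lemma}

\begin{proof}
(a) A non-empty stratum has dimension $\dim H/Q(\lambda)+\dim V_{\geq1}(\lambda)$.
Moreover, $B_\lambda(V)$ is non-empty if and only if $V(1;\lambda)\neq0$ and no $Z^\perp(\lambda)$-stratum of $V(1;\lambda)$ has dimension $\dim V(1;\lambda)$.
The assertion follows by induction on $\dim T$.

(b) Embed $X$ as a closed $H$-stable subvariety of a module $V'$, with $o=0$.
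Then $V$ is a submodule of $V'$.
Write $\lambda=\mu/m$ with $\mu\in Y(T)$ and $m>0$.
By \cite{BB} there is a $\mu$-equivariant isomorphism $\phi:V_{>0}(\lambda)\to X\cap V'_{>0}(\lambda)$ whose differential at $0$ is the inclusion.
Suppose the lowest non-zero component of $v$ has weight $j>0$.
The non-linear terms of $\phi(v)$ then have weight at least $2j$, so $v$ and $\phi(v)$ have the same lowest component.
Hence $\phi(B_\lambda(V))=X\cap B_\lambda(V')$, and we may take $\Sigma_\lambda(X)=X\cap\Sigma_\lambda(V')$.

Finally, $x\in V'_{\geq1}(\lambda)$ if and only if $t^m$ divides $f(\mu(t)\cdot x)$ for every $f\in k[X]$ which vanishes at $o$.
So the labelling is independent of the embedding, which gives the equivariance.
\end{proof}

When $G$ is adjoint and $H=K$, we always take the squared length of $\lambda$ to be the sum of the squares of its weights on $\g$.

\subsection{The fibres of the quotient morphism}

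Let $X$ be $\pp$ or $P$.
The results of this subsection are due to Richardson \cite{R1,R2} for $P$, and are in \cite{Levy} for $\pp$ under the standard hypotheses.
We give the proofs to show that only $p\neq2$ is needed.

\begin{lemma}\label{l:finite}
(a) If $\cO$ is a $G$-orbit in $\g$ (resp.\ $G$), then $\cO\cap X$ is a finite union of $K$-orbits, each closed in $\cO$.

(b) The sets $\cN$ and $\cU$ are the sets of $K$-unstable points of $\pp$ and $P$.
Each is a finite union of $K$-orbits.
\end{lemma}

\begin{proof}
Let $\iota(y)=-\theta(y)$ on $\g$, and $\iota(y)=\theta(y)^{-1}$ on $G$.

(a) Let $x\in\cO^\iota$ and $C=Z_G(x)$.
The orbit map $G/C\to\cO$ is a homeomorphism which carries $\theta$ to $\iota$.
The tangent space of $(G/C)^\theta$ at the base point lies in $(\g/\Lie(C))^\theta$, which is the image of $\kk$.
Hence $K\cdot x$ is open in $\cO^\iota$.
This holds for all $x\in\cO^\iota$, and (a) follows.

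(b) A $K$-unstable point is $G$-unstable, hence nilpotent (resp.\ unipotent).
Conversely, a non-trivial element $x$ of $\cN$ or $\cU$ is $G$-unstable.
Use a $\theta$-invariant length on the cocharacters of $G$.
As $\iota(x)=x$, the set of optimal cocharacters for $x$ is $\theta$-stable, and so is their parabolic subgroup.
This subgroup has a $\theta$-stable maximal torus \cite[7.5]{St1}.
The optimal cocharacter in that torus is fixed by $\theta$, so $x$ is $K$-unstable.
Finiteness follows from (a), since in every characteristic $G$ has finitely many unipotent classes \cite{Lus} and finitely many nilpotent orbits (\cite{HS}, \cite[2.8]{Jan}).
\end{proof}

For $s\in\fa$ (resp.\ $s\in A$), the group $L=Z_G(s)^\circ$ is reductive, with Lie algebra the centralizer of $s$ in $\g$ \cite[9.1, 13.19]{Bor}.
It is $\theta$-stable and contains $Z_G(A)$.
We use the subscript $L$ for objects attached to $(L,\theta)$.

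\begin{lemma}\label{l:fibres}
The fibres of $\pi_X$ are the sets
$$X_s=\{x\in X\mid x_s\in K\cdot s\}=K\cdot(s+\cN_L)\quad(\mbox{resp. }K\cdot(s\,\cU_L)),$$
with $s\in\fa$ (resp.\ $s\in A$).
They are $K^*$-stable, and all of their irreducible components have dimension at least $\nu$.
\end{lemma}

\begin{proof}
Both Jordan parts of an element of $X$ lie in $X$.
A semisimple element of $P$ is $K$-conjugate into $A$ by Sect.~\ref{s:tori}.
A semisimple element $y\in\pp$ lies in the Lie algebra of some maximal torus \cite[11.8]{Bor}, hence of every maximal torus of $Z_G(y)^\circ$.
Taking a $\theta$-stable one, we see that $y$ is tangent to a $\theta$-split torus.
So $y$ is $K$-conjugate into $\fa$.

Lemma \ref{l:finite}(b), applied to $Z_G(x_s)^\circ$, gives $x_s\in\overline{K\cdot x}$ for all $x\in X$.
Semisimple $G$-orbits are closed \cite[9.2]{Bor}, so semisimple $K$-orbits in $X$ are closed by Lemma \ref{l:finite}(a).
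Since each fibre contains just one closed orbit, the fibres are as stated.
They are $K^*$-stable because $F^*$ fixes $s$.
Finally $\dim X\quot K\leq r$, which gives the bound on dimensions.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{lemma}\label{l:lift}
Suppose that $p>2$ and that $G$ is adjoint.
Then $(G,\theta,A)$ lifts to the ring $R$ of Witt vectors of $k$, and the lifted torus is maximal $\theta$-split in the geometric generic fibre.
The two geometric fibres have the same restricted roots, multiplicities, sets $\cE_\alpha$, set $\Lambda(\pp)$ and dimensions of strata.

An automorphism $\sigma$ of $G$ which commutes with $\theta$ and preserves $A$ lifts to an automorphism with the same properties, inner if $\sigma$ is inner.
The lift acts on the above data in the same way in both fibres.
\end{lemma}

\begin{proof}
Let $S$ be a $\theta$-stable maximal torus containing $A$, and lift $(G,S)$ to a split pair $(\mathcal G,\mathcal S)$ over $R$.
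Lift $\theta$ to an automorphism $\theta'$ preserving $\mathcal S$.
Then $\theta'^2$ lies in the kernel of $\mathcal S(R)\to S(k)$, on which squaring is bijective.
Its square root $t$ there commutes with $\theta'$, by uniqueness.
So $\theta't^{-1}$ is an involution, which we again call $\theta$.

The sublattice $Y(A)$ of $Y(S)$ defines a lift $\mathcal A$ of $A$.
The eigenspaces of $\theta$ and the weight spaces of $\mathcal A$ are free $R$-modules.
This gives the assertions about roots and multiplicities.
It also shows that the centralizer of $\mathcal A$ in $\pp$ has dimension $r$ in both fibres, which gives maximality.
The elements of $\cE_\alpha$ lift uniquely by Hensel's lemma.

The group $\mathcal G^\theta$ is smooth \cite[A.8.10]{CGP}, and its identity component $\mathcal K$ is reductive \cite[3.1.3]{Con}.
As $R$ is strictly henselian, $\mathcal K$ is split and its maximal tori are $\mathcal K(R)$-conjugate.
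So Lemma \ref{l:strata}(a) identifies the sets $\Lambda(\pp)$ of the two fibres, preserving dimensions.

The normalizer of $\mathcal A$ in $\Aut\mathcal G$ is smooth \cite[2.1.2]{Con}, and so is the centralizer of $\theta$ in it.
Hence $\sigma$ lifts, within the same component of $\Aut\mathcal G$.
After composition with an element of $\mathcal K(R)$, the lift preserves a given maximal torus of $\mathcal K$.
It therefore induces the same permutation of $\Lambda(\pp)$ in both fibres.
\end{proof}

\section{The nilpotent cone and the unipotent variety}\label{s:cone}

Let $\cE=\prod_{\alpha\in\Pi^1}\cE_\alpha$, and let $D\subset A$ be the group generated by the elements $\beta^\vee(-1)$, $\beta\in\Pi^1$.
Let $\Gamma$ be the group of automorphisms of $G$ which commute with $\theta$ and preserve $A$ and $\Pi$.
Then $D$ acts on $\cE$, and $\Gamma$ acts on $\cE/D$.

\begin{theorem}\label{t:cone}
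The varieties $\cN$ and $\cU$ have pure dimension $\nu$, and their irreducible components are the closures of their regular $K$-orbits.
For each of them there is a $\Gamma$-equivariant bijection between the set of components and $\cE/D$.
\end{theorem}

Since $\beta^\vee(-1)$ acts on $\cE_\alpha$ by $(-1)^{\langle\alpha,\beta^\vee\rangle}$, this implies Thm.~\ref{t:count}.

By Lemmas \ref{l:finite} and \ref{l:fibres}, the components are orbit closures of dimension at least $\nu$.
So we must show that no orbit has larger dimension, and parametrise the regular orbits.
The map from $G$ to its adjoint group is bijective on unipotent elements and on nilpotent elements \cite[2.7]{Jan}.
It is $\theta$-equivariant, and maps $K$ onto the corresponding subgroup of the adjoint group.
We may therefore assume that $G$ is adjoint, and that $\nu>0$.

\subsection{The complex case}\label{s:complex}

Let $k=\CC$; we prove the theorem for $\cN$.
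The method of counting real orbits is classical, compare \cite{Rot}.

The involution $\theta$ and the maximal compact subgroup of $A$ generate a compact subgroup of $\Aut\g$.
Hence they commute with the conjugation $\tau$ of some compact form of $\g$.
The real form $\g_\RR=\g^{\tau\theta}$ has Cartan involution $\theta$ and restricted root system $\Phi_A$.
For $0\neq e\in\g_\alpha\cap\g_\RR$, the element $[e,\theta(e)]$ is a negative multiple of $h_\alpha$.
So $\cE_\alpha\subset\g_\RR$ when $m_\alpha=1$.
Let $\fu=\sum_{\alpha>0}\g_\alpha$, and let $Q$ be the parabolic subgroup normalizing $\fu$.
Let $G_\RR$ be the connected adjoint group of $\g_\RR$.
Put $K_\RR=K\cap G_\RR$, $Q_\RR=Q\cap G_\RR$, $M_\RR=Z_{K_\RR}(A)$ and $\fu_\RR=\fu\cap\g_\RR$.
We use the following results.

{\it - The cone $\cN$ has pure dimension $\nu$.
The union of its regular orbits is $\cO\cap\pp$, where $\cO$ is the even nilpotent $G$-orbit whose characteristic $h\in\fa$ satisfies $\alpha(h)=2$ for all $\alpha\in\Pi$.
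A real element $\sum_{\alpha\in\Pi}x_\alpha$, with $x_\alpha\in\g_\alpha$, lies in $\cO$ if and only if every $x_\alpha$ is non-zero (\cite{KR}; see also \cite[\S\S5.4, 6.2]{Levy}).

- The Kostant--Sekiguchi correspondence is a bijection between the $G_\RR$-orbits in $\cO\cap\g_\RR$ and the $K$-orbits in $\cO\cap\pp$ \cite{Sek2}.
Being defined by the Cayley transform, it is equivariant for automorphisms which commute with $\theta$ and $\tau$.}

Since $\cO$ is even, $\cO\cap\fu$ is the open $Q$-orbit in $\fu$, and membership of it depends only on the component of $h$-weight two.
Each $x\in\cO$ lies in the nilradical of exactly one conjugate of $\Lie(Q)$, its Jacobson--Morozov parabolic.
If $x$ is real then so is this parabolic, which is therefore $G_\RR$-conjugate to $\Lie(Q)$.
Thus the $G_\RR$-orbits in $\cO\cap\g_\RR$ correspond to the $Q_\RR$-orbits in
$$\cO\cap\fu_\RR=\{x\in\fu_\RR\mid x_\alpha\neq0\mbox{ for all }\alpha\in\Pi\}.$$
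These orbits are open, so they correspond to the orbits of $\pi_0(Q_\RR)=\pi_0(M_\RR)$ on $\pi_0(\cO\cap\fu_\RR)=\cE$.

The Bruhat cells make $K_\RR/M_\RR$ a CW complex \cite{DKV}.
It has one $0$-cell, and its $1$-cells are indexed by $\Pi^1$.
(If $m_\beta=1$, then $2\beta$ is not a root.)
The $1$-cell indexed by $\beta$ is traced out by $\exp t(e+\theta(e))$, $0\leq t\leq\pi$, where $e\in\cE_\beta$.
This path in $K_\RR$ ends at $\beta^\vee(-1)$.
As $K_\RR$ is connected, the map $\pi_1(K_\RR/M_\RR)\to\pi_0(M_\RR)$ is onto.
Hence $D$ maps onto $\pi_0(M_\RR)$, and we obtain a bijection between the regular orbits in $\cN$ and $\cE/D$.

This bijection is equivariant for the elements of $\Gamma$ which commute with $\tau$.
Since $\tau$ exchanges $\g_\alpha$ and $\g_{-\alpha}$, it normalizes the algebraic group $\Gamma$.
By the polar decomposition, every component of $\Gamma$ contains an element commuting with $\tau$.
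As $\Gamma^\circ$ acts trivially on both finite sets, the bijection is $\Gamma$-equivariant.

\subsection{The general case}

\begin{proof}[Proof of Thm.~\ref{t:cone}]
If $p=0$, then $(G,\theta,A)$ is defined over a countable algebraically closed subfield of $k$, which embeds in $\CC$.
The components of $\cN$ and of $\Gamma$, and the set $\cE/D$, are unchanged by extension of algebraically closed fields.
So the theorem holds for $\cN$ whenever $p=0$.
In that case the strata of $\cN$ have dimension at most $\nu$, and those of dimension $\nu$ are in $\Gamma$-equivariant bijection with $\cE/D$.

By Lemma \ref{l:lift}, this statement about strata also holds for $p>2$.
By Lemmas \ref{l:strata}(b) and \ref{l:finite}(b), it then holds for $\cU$ whenever $p\neq2$.
All components have dimension at least $\nu$, so they are the closures of the strata of dimension $\nu$.
\end{proof}

\section{Regular orbits in the fibres}\label{s:fibres}

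\subsection{A parametrisation}

Let $X$, $s$ and $L$ be as in Lemma \ref{l:fibres}.
As in \cite[\S6.4]{Levy}, we study $X_s$ through the action of the centralizer of $s$ on $\cN_L$ or $\cU_L$.
The restricted root system of $L$ is
$$\Phi_s=\{\alpha\in\Phi_A\mid d\alpha(s)=0\}\qquad(\mbox{resp. }\Phi_s=\{\alpha\in\Phi_A\mid\alpha(s)=1\}),$$
with the same root spaces as in $G$.
Choose a basis $\Pi_s$ of $\Phi_s$, let $\Pi_s^1$ be the set of its elements of multiplicity one, and put $\cE_s=\prod_{\alpha\in\Pi^1_s}\cE_\alpha$.
For $H=K$ or $K^*$, let $H[s]$ be the group of elements of $H$ which fix $s$ and preserve $A$ and $\Pi_s$.

\begin{proposition}\label{p:param}
The fibre $X_s$ has pure dimension $\nu$.
Its open $H$-orbits are its regular $H$-orbits, and their union is dense.
They are in bijection with $\cE_s/H[s]$.
In particular, the irreducible components of $X_s$ are in bijection with $\cE_s/K[s]$.
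\end{proposition}

\begin{proof}
We write the proof for $\pp$; it is the same for $P$.
By Lemma \ref{l:fibres}, the $H$-orbits in $X_s$ correspond to the $Z_H(s)$-orbits in $\cN_L$.
In particular they are finite in number.
We have $Z_K(s)^\circ=K_L$, so (\ref{e:nu}) gives
$$\dim K\cdot(s+x)=\nu-\nu_L+\dim K_L\cdot x\qquad(x\in\cN_L).$$
By Thm.~\ref{t:cone} this is at most $\nu$, with equality exactly when $K_L\cdot x$ is regular.
Together with Lemma \ref{l:fibres}, this proves the first two assertions.

The group $K_L$ is transitive on the pairs consisting of a maximal $\theta$-split torus of $L$ and a basis of its roots.
Hence $Z_H(s)=K_L\cdot H[s]$.
Conjugation by an element of $H[s]$ belongs to $\Gamma_L$, and $D_L\subset H[s]$ by Sect.~\ref{s:tori}.
The bijection now follows from Thm.~\ref{t:cone}.
\end{proof}

The group $F^*$ is contained in $K^*[s]$.
Its orbits on $\cE_s$ are governed by the linear relations among the elements of $\Pi_s^1$ in $\ZZ\Phi_A/2\ZZ\Phi_A$, which we now describe.

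Let $\Psi$ be an irreducible root system, possibly non-reduced, with basis $\alpha_1,\dots,\alpha_l$ and highest root $\tilde\alpha=\sum n_i\alpha_i$.
Put $\alpha_0=-\tilde\alpha$, $n_0=1$, and
$$J=J_\Psi=\{\alpha_i\mid 0\leq i\leq l,\ n_i\mbox{ odd}\}.$$
The only non-trivial linear relation among $\alpha_0,\dots,\alpha_l$ in $\ZZ\Psi/2\ZZ\Psi$ is $\sum_{\alpha\in J}\alpha=0$.
The next lemma is a form of the argument of Borel and de Siebenthal; compare \cite{St2}.

\begin{lemma}\label{l:alcove}
Let $\chi:\ZZ\Psi\to\RR/\ZZ$ be a homomorphism.
For a suitable choice of the basis of $\Psi$, some proper subset of $\{\alpha_0,\dots,\alpha_l\}$ is a basis of $\Psi\cap\ker\chi$.
If $\chi$ has finite odd order, this subset does not contain $J$.
\end{lemma}

\begin{proof}
Lift $\chi$ to a homomorphism $\xi:\ZZ\Psi\to\RR$.
Using the affine Weyl group, we can choose the lift and the basis so that $\xi$ lies in the closed fundamental alcove.
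Thus the numbers $\xi_i=\xi(\alpha_i)$, $i\geq1$, and $\xi_0=1-\xi(\tilde\alpha)$ are non-negative, and $\sum_{i\geq0}n_i\xi_i=1$.
Let $I=\{\alpha_i\mid\xi_i=0\}$.
This is a proper subset, so it is linearly independent.

A positive root $\alpha$ in $\ker\chi$ has $\xi(\alpha)=0$ or $1$.
In the first case $\alpha$ is a sum of elements of $I$.
In the second case $-\alpha=\alpha_0+(\tilde\alpha-\alpha)$ is such a sum.
So $I$ is a basis.
If $m\chi=0$ with $m$ odd, then the integers $m\xi_i$ satisfy $\sum n_i(m\xi_i)=m$.
Hence $\xi_i\neq0$ for some $i$ with $n_i$ odd.
\end{proof}

\subsection{The Lie algebra}

\begin{proof}[Proof of Thm.~\ref{t:lie}]
Let $s\in\fa$.
We claim that $\Pi_s$ is linearly independent in $\ZZ\Phi_A/2\ZZ\Phi_A$.
If $p=0$, then $\Pi_s$ is part of a basis of $\Phi_A$ and the claim is clear.
If $p>2$, then the image of $\ZZ\Phi_A$ under $\alpha\mapsto d\alpha(s)$ is a finite-dimensional $\mathbb F_p$-space.
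Choosing coordinates on it, we obtain a chain of root systems
$$\Phi_A=\Phi^0\supseteq\Phi^1\supseteq\dots\supseteq\Phi^t=\Phi_s,$$
in which $\Phi^{j+1}$ is the set of roots of $\Phi^j$ killed by a homomorphism $\ZZ\Phi^j\to\ZZ/p$.
By Lemma \ref{l:alcove}, applied to the components of $\Phi^j$, each inclusion $\ZZ\Phi^{j+1}\subseteq\ZZ\Phi^j$ remains injective modulo $2$.
This proves the claim.

Hence every map $\Pi_s\to\{\pm1\}$ is given by an element of $F^*$.
So $F^*$ is transitive on $\cE_s$, and the theorem follows from Prop.~\ref{p:param}.
\end{proof}

\subsection{Richardson's conjecture}

In type $A_l$ the set $J$ consists of all the $\alpha_i$.
In the other types it is as follows.

(1) In type $BC_l$, $l\geq1$, we have $J=\{\alpha_0\}$.

(2) In type $G_2$, $J=\{\alpha_0,\alpha_1\}$ consists of a long and a short root.

(3) In types $B_l$, $C_l$ and $F_4$, $J$ is $\{\alpha_0,\alpha_1\}$, $\{\alpha_0,\alpha_l\}$ and $\{\alpha_0,\alpha_2\}$ respectively.
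It consists of two orthogonal long roots, and half their difference is a root.

(4) In types $D_l$, $E_6$, $E_7$ and $E_8$, $J$ consists of four pairwise orthogonal roots.
Their indices are $\{0,1,l-1,l\}$, $\{0,1,4,6\}$, $\{0,3,5,7\}$ and $\{0,2,5,7\}$ respectively.

Let $\Psi$ be an obstructed component of $\Phi_A$.
Then every element of $J$ has multiplicity one.
Outside type $G_2$ this holds because $J$ consists of $W_A$-conjugates of $\tilde\alpha$.
In type $G_2$ all multiplicities are equal, by the classification of involutions and Lemma \ref{l:lift}.
For $e=(e_\alpha)\in\prod_{\alpha\in J}\cE_\alpha$, put
$$e_J=\prod_{\alpha\in J}e_\alpha\in\Sym(\g).$$
As $e$ varies, $e_J$ takes two opposite values.
The centralizer of an element of $A$ may be disconnected, and the next lemma shows that its other components cannot exchange these two values.

\begin{lemma}\label{l:sign}
If $n\in K^*$ normalizes $A$ and preserves $J$, then $n\cdot e_J=e_J$.
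\end{lemma}

\begin{proof}
The element $n$ permutes the sets $\cE_\alpha$, $\alpha\in J$, so $n\cdot e_J=\varepsilon(n)e_J$ for a sign $\varepsilon(n)$.
We may assume that $G$ is adjoint, and then by Lemma \ref{l:lift} that $k=\CC$.
The centralizer of $A$ in $K^*$ is $MF^*$.
The character $\varepsilon$ is trivial on $M$, which is connected, and on $F^*$, because $\sum_{\alpha\in J}\alpha\in2\ZZ\Psi$.
So $\varepsilon$ is a character of the stabilizer $W_J$ of the set $J$ in $W_A$.

For any $\beta\in\Phi_A$, a non-zero vector of $\g_\beta\cap\g_\RR$ and its image under $\theta$ generate a copy of $\mathfrak{sl}_2$.
In the corresponding subgroup there is a representative $n_\beta\in K$ of the reflection $s_\beta$, with $n_\beta^2=\beta^\vee(-1)$.
Suppose that $\beta$ is orthogonal to $J$, and let $\alpha\in J$.
Either $\alpha$ is a longest root of $\Psi$ or $\beta\notin\Psi$, so $\alpha\pm\beta$ are not roots.
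Hence $n_\beta$ centralizes $\g_\alpha$, and $\varepsilon(s_\beta)=1$.
These reflections generate the pointwise stabilizer of $J$.
In cases (1) and (2) this is the whole of $W_J$.

In case (3), write $J=\{\beta_1,\beta_2\}$ and $\delta=(\beta_1-\beta_2)/2$.
The reflection $s_\delta$ exchanges $\beta_1$ and $\beta_2$, so it remains to compute $\varepsilon(s_\delta)$.
Take $e_1\in\cE_{\beta_1}$ and put $e_2=n_\delta\cdot e_1$.
As $\langle\beta_1,\delta^\vee\rangle=2$, we have $n_\delta\cdot e_2=\delta^\vee(-1)\cdot e_1=e_1$.
So $n_\delta$ fixes $e_1e_2$.

In case (4), all roots of $\Psi$ have multiplicity one.
The vector $\gamma=-\frac12\sum_{\alpha\in J}\alpha$ lies in $\ZZ\Psi$ and has the length of a root, so it is a root.
We have $\langle\gamma,\alpha^\vee\rangle=-1$ for all $\alpha\in J$.
The operators $\ad e_\alpha$, $\alpha\in J$, commute, and by $\mathfrak{sl}_2$-theory their product maps $\g_\gamma$ isomorphically onto $\g_{-\gamma}$.
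Hence $\theta\circ\prod_{\alpha\in J}\ad e_\alpha$ acts on the line $\g_\gamma$ by a non-zero scalar.
Conjugation by $n$ multiplies this operator by $\varepsilon(n)$.
But $n$ preserves $\g_\gamma$, so it does not change the scalar.
Therefore $\varepsilon(n)=1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:group}]
The image of $\ZZ\Phi_A$ under $\alpha\mapsto\alpha(a)$ is finitely generated with cyclic torsion subgroup, so it embeds in $\RR/\ZZ$.
By Lemma \ref{l:alcove}, we may choose $\Pi$ and $\Pi_a$ so that $\Pi_a\cap\Psi$ is a proper subset of $\{\alpha_0,\dots,\alpha_l\}$ for each component $\Psi$.

The group $\ZZ\Psi/\ZZ\Psi_a$ has an element of order two if and only if $\Pi_a\cap\Psi$ is linearly dependent modulo $2\ZZ\Psi$, that is, if and only if $J_\Psi\subseteq\Pi_a$.
This cannot happen in type $A_l$.
Since $\alpha_0\in J_\Psi$, the components counted by $d(a)$ are therefore exactly those with $J_\Psi\subseteq\Pi^1_a$.
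The sums over these sets $J_\Psi$ form a basis of the relations modulo $2$ among the elements of $\Pi_a^1$.
Hence $F^*$ has $2^{d(a)}$ orbits on $\cE_a$, and they are distinguished by the values of the $e_{J_\Psi}$.

An element of $K^*[a]$ acts on $\Phi_A$ through $W_A$, so it preserves each $\Psi$.
It also preserves $\Pi_a\cap\Psi$, and hence the support $J_\Psi$ of the unique relation modulo $2$, if there is one.
By Lemma \ref{l:sign} it preserves each $F^*$-orbit in $\cE_a$.
Now apply Prop.~\ref{p:param}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:rich}]
If no component is obstructed, then $d(a)=0$ for all $a$.
Suppose that $\Psi$ is obstructed.
As $\Psi$ is not of type $A_l$, there is an index $i$ with $n_i=2$.
Choose $a\in A$ on which $\alpha_i$ takes the value $-1$ and the other simple roots take the value $1$.
Then $\Psi_a$ contains $\alpha_j$ for all $j\neq i$, including $j=0$, and $\ZZ\Psi_a$ has index two in $\ZZ\Psi$.
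So $d(a)\geq1$.

If $G$ is almost simple, then $\Phi_A$ is irreducible, so $d(a)\leq1$.
By Lemma \ref{l:lift} we may use the tables for complex involutions.
The system $\Phi_A$ is of type $A_l$ for AI, AII, BDII and EIV.
The only other types with $m_{\tilde\alpha}>1$ are CII and FII.
\end{proof}

\begin{rk}
The conjecture already fails for $G=\SL_3$ and $K=K^*\cong\GL_2$, where $\Phi_A$ is of type $BC_1$.
Here $P$ may be identified with the variety of idempotent $3\times3$ matrices $y$ of rank one, and $\pi_P(y)=y_{33}$.
The fibre $y_{33}=0$ has two components.
The third row of $y$ vanishes on one, and the third column on the other.
\end{rk}

\section{Characteristic two}\label{s:two}

\subsection{Preparation}\label{s:prep}

Let $p=2$, and let $\mu_2$ act on $G$.
As $\mu_2$ is connected, it acts through the adjoint group, and in fact through the image of a maximal torus $T$ of $G$ \cite[11.8]{Bor}.
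The action is thus given by a homomorphism $\eta:\ZZ\Phi\to\ZZ/2$, where $\Phi=\Phi(G,T)$, and we speak of even and odd roots.
The space $\pp$ is the sum of the odd root spaces.
The identity component $K$ of the fixed subgroup is generated by $T$ and the even root subgroups.
The inverse image $K^*$ of the fixed subgroup of the adjoint group is generated by $K$ and the elements of $N_G(T)$ which fix $\eta$.

These descriptions make sense over $\ZZ$.
Over $\CC$ they give the objects attached to an inner involution, and we take $\Phi_A$, $\Pi^1$, $r$ and $\nu$ from that involution.
In this section $\cN$ denotes the null cone of the $K$-module $\pp$.
It need not contain every nilpotent element of $\pp$ \cite[Prop.~3.3.2]{PT}.

The module $\pp$ and the images of $K$ and $K^*$ in $\GL(\pp)$ depend only on the adjoint group, and decompose according to its simple factors.
So we assume that $G$ is simple and adjoint, and that $\eta\neq0$.
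By Lemma \ref{l:strata}(a) and the complex case:

{\it - We have $\dim\cN=\nu$, and $K^*$ permutes the strata of dimension $\nu$ transitively.}

Write BDI$(a,b)$ for the type $(\mathfrak{so}_{a+b},\mathfrak{so}_a\oplus\mathfrak{so}_b)$ with $1\leq a\leq b$.
It is inner when $ab$ is even, and BDI$(2,3)$ is CI of rank two.
By the tables, the inner types fall into two lists.
Condition (iii) of Thm.~\ref{t:two} fails for
\begin{equation}\label{e:bad}
\begin{gathered}
\mbox{BDI}(a,b)\mbox{ with }a\geq3,\quad\mbox{CI of rank}\geq2,\\
\mbox{EII, EV, EVI, EVIII, EIX, FI, G},
\end{gathered}
\end{equation}
and it holds for
\begin{equation}\label{e:good}
\begin{gathered}
\mbox{BDI}(1,b),\quad\mbox{BDI}(2,b)\mbox{ with }b\geq4,\\
\mbox{AIII, CII, DIII, EIII, EVII, FII}.
\end{gathered}
\end{equation}
Since (i) implies (ii), Thm.~\ref{t:two} follows from Props.~\ref{p:bad} and \ref{p:good} below.

In type BDI$(a,b)$ we use non-degenerate quadratic spaces $V$ and $W$ of dimensions $a$ and $b$.
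We write $q$ for the quadratic forms and $(\ ,\ )$ for their polar forms.
In odd dimension the polar form has a one-dimensional radical, on which $q$ is non-zero.
The group $K$ is the image of $\SO(V)\times\SO(W)$.
Sending $v\otimes w$ to the map $y\mapsto(w,y)v-(v,y)w$ identifies $V\otimes W$ with $\pp$.

\subsection{Gradings without a dense orbit}

\begin{lemma}\label{l:orth}
Let $a\geq3$, and let $\lambda$ be a cocharacter of $\SO(V)\times\SO(W)$.
Suppose that its weights on $V$ are $a-1,a-3,\dots,1-a$, and that its weights on $W$ include $a-2,a-4,\dots,2-a$.
Then $Q(\lambda)$ has a non-constant rational invariant on $(V\otimes W)_{>0}(\lambda)$.
\end{lemma}

\begin{proof}
Let $v_i$ span $V(i;\lambda)$.
The elements of $(V\otimes W)_{>0}(\lambda)$ are the sums $x=\sum v_i\otimes w_i$, where $w_i$ is any vector whose components have weights greater than $-i$.
Define
$$c(x)=\sum_iq(w_i)v_i^2+\sum_{i>j}(w_i,w_j)v_iv_j=\sum_{i\geq j}c_{i,j}v_iv_j\in\Sym^2V.$$
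This is the pull-back of $q$ along $x:V^*\to W$.
So $c$ is $\SO(W)$-invariant and $\SO(V)$-equivariant, and $c_{i,j}=0$ unless $i+j>0$.
The image of $Q(\lambda)$ in $\SO(V)$ is a Borel subgroup $T_VU$.
An element $u\in U$ adds to each $v_i$ a combination of vectors of higher weight.

Suppose that $a$ is odd.
Then $v_0$ spans the radical, so $uv_0=v_0$.
The coefficient $c_{2,0}$ is $U$-invariant.
The only other monomial which could contribute to $v_2^2$ is $v_2v_0$, so $c_{2,2}$ is $U$-invariant too.
Comparing $T_V$-weights, we find that $c_{2,2}/c_{2,0}^2$ is $Q(\lambda)$-invariant.
Both coefficients are non-zero functions, as $W$ has the weights $\pm1$.
The ratio changes when $w_0$ is rescaled.

Suppose that $a$ is even.
The coefficients $c_{1,1}$ and $c_{3,-1}$ are $U$-invariant.
The only other monomials which could contribute to $v_3v_1$ are $v_1^2$ and $v_3v_{-1}$.
Now $(uv_1)^2$ has no mixed terms since $p=2$, and $uv_{-1}$ does not involve $v_1$ since $q(uv_{-1})=0$.
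So $c_{3,1}$ is $U$-invariant, and $c_{3,1}/(c_{1,1}c_{3,-1})$ is $Q(\lambda)$-invariant.
The three coefficients are non-zero functions, as $W$ has the weights $0,\pm2$.
The ratio changes when $w_{-1}$ is rescaled.
\end{proof}

In type EVIII, the following result implies that of Premet and Thomas \cite[Prop.~3.3.1]{PT}, who also reduce to the action of a Borel subgroup of $K$.

\begin{proposition}\label{p:bad}
For the types in (\ref{e:bad}), some irreducible component of $\cN$ contains no dense $K$-orbit.
\end{proposition}

\begin{proof}
Choose $\lambda\in Y(T)$ so that, over $\CC$, $2\lambda$ is the Dynkin cocharacter of a regular nilpotent element $e$ of $\pp$.
Then $\lambda$ is optimal for $e$ in $G$ \cite[Thm.~5.1]{CP}, hence in $K$.
So $\Sigma_\lambda(\pp)$ has dimension $\nu$ over $\CC$, and therefore over $k$.
Its closure is a component of $\cN$.
By Sect.~\ref{s:strata}, it suffices to show that the parabolic subgroup $Q(\lambda)$ of $K$ has no dense orbit in $\pp_{\geq1}(\lambda)=\pp_{>0}(\lambda)$.

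{\it Type} BDI$(a,b)$.
The Jordan type of $e$ is $(2a+1,1^{b-a-1})$ if $a<b$, and $(2a-1,1)$ if $a=b$.
The weight vectors in the large block lie alternately in $V$ and $W$.
So Lemma \ref{l:orth} applies, after exchanging $V$ and $W$ if necessary when $a=b$.

In the remaining types we may take $\eta$ to be $\lambda$ modulo $2$.
For CI, EII, EV, EVIII, FI and G, the element $e$ is regular in $\g$.
Hence there is a basis $\Delta$ of $\Phi$ all of whose elements are odd and have $\lambda$-weight $1$.
For EVI and EIX, let $\omega$ have weight $1$ on the white nodes of the Satake diagram and $0$ on the black nodes.
The white nodes are $1,3,4,6$ in $E_7$ and $1,6,7,8$ in $E_8$.
Then $2\omega$ is the Dynkin cocharacter of the orbit $\cO$ of Sect.~\ref{s:complex}.
Here $\Phi_A$ is of type $F_4$, with long roots of multiplicity $1$ and short roots of multiplicity $m=4$ or $8$.
In $F_4$ there are $16$ long and $12$ short roots of odd height.
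So the grading by the parity of $\omega$ has odd part of dimension $16+12m=64$ or $112$.
This dimension determines the grading up to conjugacy, and we may take $\eta$ to be $\omega$ modulo $2$.
As $\g(1;\omega)\subset\pp$ meets $\cO$, we may then take $\lambda=\omega$.

{\it Types other than} BDI {\it and} G.
Choose a connected subdiagram $\Delta'\subseteq\Delta$ as follows.
It is of type $B_2$ for CI and FI, and of type $D_4$ for EII, EV and EVIII.
It is $\{\alpha_1,\dots,\alpha_5\}$, of type $D_5$, for EVI, and $\{\alpha_2,\dots,\alpha_8\}$, of type $D_7$, for EIX.
In each case $\Delta'$ is a component of the diagram formed by $\Delta'$ and the nodes of weight zero.
The standard parabolic subgroup of $G$ defined by that diagram contains $Q(\lambda)$.
Factoring out its nilradical gives a $Q(\lambda)$-equivariant surjection
$$\pp_{>0}(\lambda)\to\pp'_{>0}(\lambda),$$
where $\pp'$ is the odd part for the graded simple group with basis $\Delta'$.
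On the target, $Q(\lambda)$ acts through the corresponding parabolic subgroup for that graded group.

The group with basis $\Delta'$ is of orthogonal type.
In type $B_2$ the weights of $\lambda$ on its natural module are $\pm2,\pm1,0$, and we let $V$ be the sum of the even weight spaces.
In type $D$ they are $\pm3,\pm2,\pm1,0,\dots,0$, and we let $V$ be the sum of the odd weight spaces.
Lemma \ref{l:orth} applies with $a=3$ and $a=4$ respectively.

{\it Type} G.
Let $\alpha$ and $\beta$ be the short and long simple roots.
The quotient of $\pp_{>0}(\lambda)$ by $\g_{3\alpha+2\beta}$ has basis $e_\alpha,e_\beta,e_{2\alpha+\beta}$.
The positive even roots are $\alpha+\beta$ and $3\alpha+\beta$.
Since $[e_{\alpha+\beta},e_\alpha]=\pm2e_{2\alpha+\beta}=0$, their root subgroups act trivially on this quotient.
So $Q(\lambda)$ acts on a three-dimensional space through a two-dimensional torus, and has no dense orbit.
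\end{proof}

\subsection{Gradings with a dense orbit}

The Jordan parts of an element of $\pp$ need not lie in $\pp$ when $p=2$.
In place of Lemma \ref{l:fibres} we use a deformation of each fibre to its asymptotic cone.

\begin{lemma}\label{l:deform}
Let $f_1,\dots,f_r\in k[\pp]^{K^*}$ be homogeneous polynomials with common zero set $\cN$.
Suppose that their differentials are linearly independent at some $e\in\cN$ with $\dim K\cdot e=\nu$.
Then every fibre of $f=(f_1,\dots,f_r)$ contains a dense $K^*$-orbit.
\end{lemma}

\begin{proof}
As $\cN$ is defined by $r$ equations, it has pure dimension $\nu$.
By Sect.~\ref{s:prep}, $K^*\cdot e$ meets every component of $\cN$.
Let $c\in k^r$, and let $Y\subset\pp\times k$ be defined by the equations $f_i(x)=c_iz^{\deg f_i}$.
Each component of $Y$ is a cone of dimension at least $\nu+1$, whose intersection with $z=0$ lies in $\cN$.
So it has dimension $\nu+1$ and contains a component of $\cN\times\{0\}$.
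In particular it contains a $K^*$-conjugate of $(e,0)$.
But $Y$ is smooth at $(e,0)$, so only one component passes through that point.
Hence $K^*$ is transitive on the components of $Y$.

The dense open subset $z\neq0$ of $Y$ is isomorphic to $f^{-1}(c)\times k^\times$.
So $f^{-1}(c)$ has pure dimension $\nu$, and $K^*$ is transitive on its components.
The points of $Y$ whose $K$-orbit has dimension at least $\nu$ form a non-empty open set, stable under scalars.
This set therefore meets $z=1$, and the lemma follows.
\end{proof}

Let $\kk_\ZZ$ and $\pp_\ZZ$ be the even and odd parts of the Lie algebra of the split adjoint group over $\ZZ$, with Chevalley root vectors $e_\beta$.

\begin{lemma}\label{l:tf}
Suppose that the type is AIII, CII, DIII, EIII, EVII or FII.
There exist $\lambda\in Y(T)$ and $e\in\pp_\ZZ(1;\lambda)$ such that $e$ is a regular nilpotent element of $\pp_\CC$ with Dynkin cocharacter $2\lambda$, and $\pp_\ZZ/[\kk_\ZZ,e]$ is free of rank $r$.
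\end{lemma}

\begin{proof}
We begin over $\CC$.
Let $e$ be regular nilpotent, with Dynkin cocharacter $2\lambda$ in $K$.
The reductive centralizer $Z_G(\lambda)\cap Z_G(e)$ lies in $K^*$ \cite[\S5.4]{Levy}.
So we may assume that $T$ contains both $\lambda$ and a maximal torus $S$ of this centralizer.
Then $e$ is distinguished in the Levi subalgebra $\mathfrak l=\Lie(Z_G(S))$.

The weighted Dynkin diagram of $e$ is read off from the Satake diagram, and determines $\mathfrak l$ by the tables in \cite{CM}.
For AIII the Jordan type of $e$ has the form $(n,1,\dots,1)$, and for CII and DIII it has the form $(n,n,1,\dots,1)$.
For EIII, EVII and FII the orbit is $A_4$, $(A_5)''$ and $\tilde A_2$ respectively.
So in every case $[\mathfrak l,\mathfrak l]=\mathfrak{sl}(E)$ for a space $E$ of some dimension $n$, and $e$ is regular in $\mathfrak l$.
After conjugating by $T$, we have $e=e_{\beta_1}+\dots+e_{\beta_{n-1}}$, where the $\beta_i$ are simple roots of $\mathfrak l$.
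They are odd, have $\lambda$-weight $1$, and form part of a basis of $\Phi$.

Every non-trivial $\mathfrak{sl}(E)$-constituent of $\g/\mathfrak l$ is $E$, $\wedge^2E$, $\Sym^2E$ or the dual of one of these.
This is clear in the classical types.
In the exceptional types it follows from the decompositions
\begin{align*}
\mathfrak e_6&=\mathfrak{sl}(E\oplus\CC)\oplus\mathfrak{sl}_2\oplus(\wedge^3(E\oplus\CC)\otimes\CC^2)&&(n=5),\\
\mathfrak e_7&=\mathfrak{sl}(E)\oplus\mathfrak{sl}_3\oplus(\wedge^2E\otimes\CC^3)\oplus(\wedge^2E\otimes\CC^3)^*&&(n=6),\\
\mathfrak f_4&=\mathfrak{sl}(E)\oplus\mathfrak{sl}_3\oplus(\Sym^2E\otimes\CC^3)\oplus(\Sym^2E\otimes\CC^3)^*&&(n=3).
\end{align*}
Moreover, the roots in a non-zero coset of $\sum\ZZ\beta_i$ are the weights of a single irreducible constituent \cite{ABS}.

Now consider $\ad e:\kk_\ZZ\to\pp_\ZZ$.
Since $G$ is adjoint, it maps the Cartan subalgebra onto $\sum\ZZ e_{\beta_i}$.
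No $e_{\beta_i}$ occurs in the image of a root vector.
The rest of the matrix is described by the graph which joins each even root $\gamma$ to the roots $\gamma+\beta_i$.
Its non-zero entries are $\pm1$.
Indeed, a structure constant $\pm2$ occurs only when two short roots have a long sum, and in types CII and FII all odd roots are short.

A connected component of the graph lies in one coset, and in two consecutive weights of $\lambda$.
If it has more than one vertex, then as weights of $\mathfrak{sl}(E)$ its vertices are, up to a common sign, all of the form $\epsilon_i$, all of the form $\epsilon_i+\epsilon_j$ with $i\leq j$, or all of the form $\epsilon_i-\epsilon_j$.
Within the component a vertex is determined by the integer $i$, $j-i$ or $i+j$ respectively, and this integer changes by $\pm1$ along each edge.
So the graph is a union of paths.
A subgraph has at most one perfect matching, and hence every minor of the matrix is $0$ or $\pm1$.
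The cokernel of $\ad e$ is therefore torsion-free.
Its rank is $\dim\pp-\nu=r$.
\end{proof}

\begin{proposition}\label{p:good}
For the types in (\ref{e:good}), every fibre of $\pi_\pp$ contains a dense $K^*$-orbit.
\end{proposition}

\begin{proof}
{\it The types of Lemma \ref{l:tf}.}
Let $\fv_\ZZ$ be a $\lambda$-graded complement to $[\kk_\ZZ,e]$ in $\pp_\ZZ$, with graded coordinates $y_1,\dots,y_r$.
Over any field, the map $K\times(e+\fv)\to\pp$ is smooth at $(1,e)$, hence dominant.
So restriction to $e+\fv$ is injective on $K$-invariants.

Over $\CC$, the quotient $\pp\quot K$ is an affine space and $\pi_\pp$ is smooth at $e$ \cite{KR}.
Thus $e+\fv\to\pp\quot K$ is \'etale at $e$.
It is equivariant for the contracting action $x\mapsto t\,\lambda(t)^{-1}\cdot x$, so it is an isomorphism.
Hence there are homogeneous invariants $f_i\in\QQ[\pp]$ which restrict to the $y_i$.
We claim that they have coefficients in $\ZZ_{(2)}$.
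Otherwise, for some $i$ and some $j>0$, the polynomial $2^jf_i$ would reduce to a non-zero element of $k[\pp]^K$ vanishing on $e+\fv$, contrary to injectivity.

The reductions of the $f_i$ restrict to coordinates on $e+\fv$.
So they generate $k[\pp]^K$ and have independent differentials at $e$.
They are $K^*$-invariant, because this holds over $\CC$ and $K^*/K$ has representatives in $N_G(T)$ defined over $\ZZ$.
Finally $e\in\cN$, and $\dim K\cdot e\geq\dim[\kk,e]=\nu$.
Lemma \ref{l:deform} now gives the result.

{\it Types} BDI$(1,b)$ {\it and} BDI$(2,b)$.
We use Witt's theorem: an isometry between subspaces of $W$ which meet the radical trivially extends to $W$ \cite[Thm.~8.3]{EKM}.
If $a=1$, then $\pp=W$ has even dimension.
Lemma \ref{l:deform} applies to $f_1=q$ and any singular vector $e\neq0$.

If $a=2$ and $b\geq4$, then $\pp=W\oplus W$.
The group $\SO(V)$ acts by $u\oplus v\mapsto tu\oplus t^{-1}v$, and $K^*$ acts through $\mathrm O(V)\times\mathrm O(W)$.
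Take $f_1=(u,v)$ and $f_2=q(u)q(v)$.
Suppose that $q(u)=(u,v)=0$.
There is a cocharacter of $\SO(W)$, trivial if $u=0$, for which $u$ has weight $2$ and $v$ has non-negative weights.
Combining it with a cocharacter of $\SO(V)$ shows that $u\oplus v$ is unstable.
By symmetry, $\cN$ is the zero set of $f_1$ and $f_2$.

As $b\geq4$, we can choose $e=u\oplus v$ with $q(u)=(u,v)=0$, $q(v)=1$, and $u,v$ linearly independent modulo the radical.
At $e$ we have $df_1=(du,v)+(u,dv)$ and $df_2=(u,du)$, which are independent.
By Witt's theorem the orbit of $e$ under $\SO(V)\times\mathrm O(W)$ is open in $\cN$, so $\dim K\cdot e=\nu$.
Thus Lemma \ref{l:deform} applies.

In both cases the general fibre of $f$ is a single $K$-orbit, again by Witt's theorem.
So a $K$-invariant is constant on the general fibres of $f$, and is therefore $K^*$-invariant.
By Lemma \ref{l:deform} it is then constant on every fibre of $f$.
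Hence $f$ and $\pi_\pp$ have the same fibres.
This completes the proof of the proposition, and of Thm.~\ref{t:two}.
\end{proof}

\end{document}
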